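\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Construction of Multicast Codes for Linear Deterministic
Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tabatabaei Yazdi and Savari showed that a capacity--achieving multicast
code for a linear deterministic relay network with $g$ destinations can
be constructed in deterministic polynomial time over any field with more
than $g$ elements. Consequently $\lceil\log(g+1)\rceil$ uses of the
network suffice over every field. We give a short, self--contained proof
which starts from the zero code and changes one coefficient at a time.
It works directly from the cut condition and needs no unicast flows,
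determinants or matroid algorithms. We also give a faster variant which
improves on the original running time.
\end{abstract}

\section{Introduction}

The \emph{linear deterministic relay network} (LDRN) of Avestimehr,
Diggavi and Tse \cite{adt} models broadcast and interference in a
wireless network by linear maps over a finite field $\F$. Its node set
$V$ is divided into layers $V_1,\dots,V_M$, where $V_1$ contains only the
source $s$. The destinations $t_1,\dots,t_g$ may lie in any later layers
and may also act as relays. Node $v$ receives symbols $y(p)$, $p\in P_v$,
and transmits symbols $x(q)$, $q\in Q_v$, all of these index sets being
disjoint. If $\mathbf{x}_i$ and $\mathbf{y}_i$ collect the symbols of
layer $i$, then
\[
\mathbf{y}_{i+1}=G_i\mathbf{x}_i
\]
for given matrices $G_i$. Each layer has at most $m$ nodes, and each node
receives and transmits at most $r$ symbols.

A \emph{cut} between $s$ and $t$ is a set $S\subseteq V\setminus\{t\}$
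containing $s$. Its capacity is the rank of the transfer matrix from the
symbols transmitted in $S$ to the symbols received outside $S$. The
multicast capacity is the least capacity of a cut between $s$ and a
destination \cite{adt}.

For one destination, an optimal scheme can be found in polynomial time in
the form of a \emph{flow}, in which relays only forward symbols
\cite{af,ts_unicast,giz}. Tabatabaei Yazdi and Savari \cite{ts} proved
that when $|\F|>g$ an optimal multicast code can also be found in
deterministic polynomial time. They compute a flow to each destination
and then merge the flows, extending the method of Jaggi et al.\
\cite{jaggi}. Algebraic constructions appear in \cite{ef,keym}. The
closest later works are those of Soma \cite{soma} and of Kir\'aly and
Kov\'acs \cite{kk}. They build on the simultaneous matrix completion
method of Harvey, Karger and Murota \cite{hkm}, which again solves a
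separate problem for each destination, by matroid algorithms, and then
merges the solutions.

In this paper we prove the theorem of \cite{ts} without either stage. We
attach one vector to each received symbol in such a way that a
destination can decode whenever the vectors of the other nodes are
linearly independent. A short induction shows that the span of a
dependent family can be enlarged by changing coefficients one at a time.
In each change, a destination that can already decode rules out at most
one value. This is the whole proof, and it contains the unicast theorem
as the case $g=1$.

The ingredients have a history. Our vectors are the columns of a system
matrix of the kind used in \cite{km,keym}. The inequality in
Lemma~\ref{lem:cut} is the hypothesis of Rado's transversal theorem
\cite{rado}; transversal theory and matroid partition were applied to
unicast in \cite{ts_unicast,giz}. Lemma~\ref{lem:grow} is an algorithmic
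form of Rado's theorem. Its shrinking sets follow the idea of Edmonds'
proof of the matroid partition theorem \cite{edmonds}, and it is related
to the greedy rank augmentation of \cite{iks}. Excluding one field
element per destination is familiar from \cite{jaggi,hkm}. Our
contribution is to perform the augmentation inside a single code shared
by all destinations, so that there is nothing to merge. None of the
cited results is used in our proofs.

Section~\ref{sec:uni} gives three lemmas about one destination.
Section~\ref{sec:multi} deduces the multicast theorem and then discusses
randomization, running time and small fields.

\section{\label{sec:uni}A single unicast session}

We regard the message $\mathbf{w}\in\F^R$ as the vector received by the
source, so that $|P_s|=R$. Write $P_S=\bigcup_{v\in S}P_v$ and $P=P_V$.
For $p\notin P_s$ let $e_p\in\F^P$ be the unit vector at $p$, and for
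$p\in P_s$ let $e_p=0$. For a symbol $q$ transmitted in layer $i$, let
$h_q\in\F^P$ be column $q$ of $G_i$ padded with zeros ($h_q=0$ if $i=M$).
Together, the channel equations say that
$\sum_p y(p)e_p=\sum_q x(q)h_q$.

A \emph{linear code} is a choice of coefficients $a_{qp}\in\F$, with which
node $v$ transmits $x(q)=\sum_{p\in P_v}a_{qp}\,y(p)$ for $q\in Q_v$.
Given a code, define
\begin{equation}
c_p=e_p-\sum_{q\in Q_v}a_{qp}h_q,\qquad p\in P_v.\label{eq:c}
\end{equation}

\begin{lem}\label{lem:decode}
If the vectors $c_p$, $p\notin P_t$, are linearly independent, then $t$
can decode $\mathbf{w}$.
\end{lem}

\begin{proof}
By the channel equations, $\sum_p y(p)c_p=0$. If $t$ receives only zeros,
independence forces every $y(p)$ to vanish, and so $\mathbf{w}=0$. Thus
the linear map from $\mathbf{w}$ to the vector received by $t$ is
injective.
\end{proof}

Let $U_v$ be the span of the vectors $e_p$, $p\in P_v$, and $h_q$,
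$q\in Q_v$. For the rest of this section assume that every cut between
$s$ and $t$ has capacity at least $R$.

\begin{lem}\label{lem:cut}
For every $S\subseteq V\setminus\{t\}$ we have
$\dim\sum_{v\in S}U_v\geq|P_S|$.
\end{lem}

\begin{proof}
The sum contains the unit vectors $e_p$, $p\in P_S\setminus P_s$. If
$s\notin S$, these suffice. If $s\in S$, there are $|P_S|-R$ of them.
Modulo these unit vectors, the $h_q$ belonging to $S$ are the columns of
the transfer matrix of the cut $S$, so they add at least $R$ dimensions.
\end{proof}

Now let $c_p\in U_v$, $p\in P_v$, be arbitrary vectors, such as those in
\eqref{eq:c}. Let $L(S)$ be the span of the family $(c_p)_{p\in P_S}$, and
call $S$ \emph{dependent} if $\dim L(S)<|P_S|$. A member of this family is
\emph{redundant in $S$} if it lies in the span of the other members.

Suppose that $v\in S$, that $U_v\not\subseteq L(S)$, and that $c_p$ is
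redundant in $S$ for some $p\in P_v$. Replacing $c_p$ by a vector of
$U_v\setminus L(S)$ is called an \emph{exchange in $S$}. It
\emph{enlarges} $L(S)$, meaning that the new span strictly contains the
old one.

\begin{lem}\label{lem:grow}
If $S\subseteq V\setminus\{t\}$ is dependent, then $L(S)$ can be enlarged
by at most $|S|$ exchanges in subsets of $S$. This holds however the new
vector is chosen in each exchange.
\end{lem}

\begin{proof}
We use induction on $|S|$. Put $L=L(S)$ and
$T=\{v\in S:U_v\subseteq L\}$. Since $\dim L<|P_S|$, Lemma~\ref{lem:cut}
gives $T\neq S$. If some $c_p$ with $p\in P_{S\setminus T}$ is redundant
in $S$, one exchange suffices. Otherwise these vectors are independent
modulo $L(T)$, that is,
\begin{equation}
\dim L=\dim L(T)+|P_{S\setminus T}|.\label{eq:dim}
\end{equation}
Hence $T$ is dependent, and by induction at most $|T|$ exchanges enlarge
$L(T)$. The new vectors lie in $L$ by the definition of $T$, so $L(S)$ is
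still equal to $L$. But the right side of \eqref{eq:dim} has grown.
Therefore some $c_p$ with $p\in P_{S\setminus T}$ is now redundant in $S$,
and one more exchange enlarges $L(S)$.
\end{proof}

\section{\label{sec:multi}A coding scheme for a multicast session}

\begin{thm}\label{thm:main}
Suppose that $|\F|>g$ and that every cut between the source and a
destination has capacity at least $R$. Then there is a linear code with
which all $g$ destinations decode $\mathbf{w}\in\F^R$ from one use of the
network, and it can be constructed in deterministic polynomial time.
\end{thm}

\begin{proof}
We maintain one code, with its vectors \eqref{eq:c}. Say that $t_l$ is
\emph{served} if the vectors $c_p$, $p\notin P_{t_l}$, are independent. By
Lemma~\ref{lem:decode} it is enough to serve every destination.

\medskip\noindent\textbf{Initialization:} Set every $a_{qp}$ to zero.

\medskip\noindent\textbf{Inductive Step:} Suppose that
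$t_1,\dots,t_{l-1}$ are served. Apply Lemma~\ref{lem:grow} to
$V\setminus\{t_l\}$ repeatedly until $t_l$ is served, making each exchange
as follows.

Let the exchange be in $S$ and concern $p\in P_v$. The space $U_v$ is
spanned by the vectors $c_{p'}$, $p'\in P_v$, which lie in $L(S)$,
together with the $h_q$, $q\in Q_v$. Hence $h_q\notin L(S)$ for some
$q\in Q_v$. Add a nonzero $\lambda\in\F$ to $a_{qp}$. This changes only
$c_p$, which becomes
\[
c_p-\lambda h_q\in U_v\setminus L(S),
\]
as an exchange requires. An earlier destination $t_k$ stops being served
only if $v\neq t_k$ and the new vector lies in
\[
W_k=\operatorname{span}\{c_{p'}:p'\notin P_{t_k},\ p'\neq p\}.
\]
At most one $\lambda$ has this effect. Two such values would put the whole
line $c_p+\F h_q$ in $W_k$, whereas $c_p\notin W_k$ because $t_k$ is
served. So among any $g$ nonzero elements of $\F$ there is a $\lambda$
which keeps $t_1,\dots,t_{l-1}$ served, and we use it.

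\medskip
For every code the vectors $c_p$, $p\notin P_s$, are independent, since
$c_p-e_p$ is supported on the layer after that of $p$. Each destination
therefore needs at most $R$ applications of Lemma~\ref{lem:grow}. In all
we change a coefficient at most $gR|V|$ times. Each level of the
recursion in Lemma~\ref{lem:grow} makes one of these changes, and
otherwise only performs polynomially many tests of whether a vector lies
in a given span. These are done by Gaussian elimination.
\end{proof}

The capacity need not be known in advance. If $R$ is too large, the
algorithm reaches a dependent set $S$ with $T=S$, and by the proof of
Lemma~\ref{lem:cut} this set is a cut of capacity less than $R$.

\subsection*{A randomized algorithm}

Each exchange excludes at most $g$ values of $\lambda$, counting zero. A
uniformly random $\lambda\in\F$ therefore succeeds with probability at
least $1-g/|\F|$, which is at least $1/2$ when $|\F|\geq2g$. A failure is
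detected by the same span tests, and we then draw again.

\subsection*{A faster deterministic algorithm}

The proof of Theorem~\ref{thm:main} is complete, and this subsection
concerns only the degree of the polynomial. Put $n=mr$. The bound in
\cite{ts} is $O(gMn(nR+R^3+gR+n^2\log n))$ operations, or
$O(gMnR(n+R^2+g))$ if the unicast flows are supplied. We can improve both
by applying Lemma~\ref{lem:grow} to each destination separately and
postponing the choice of common coefficients. The second step below is a
short form of the merging step of \cite{ts}, with entries chosen one at a
time as in \cite{hkm}. Note that $R\leq r$, by the cut
$V\setminus\{t_1\}$.

\begin{thm}\label{thm:fast}
A code as in Theorem~\ref{thm:main} can be found in
$O(gMmn^2R)\subseteq O(gMn^3)$ operations. If a linear unicast code of
rate $R$ is supplied for each destination, $O(gMn^2R)$ operations suffice.
\end{thm}

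\begin{proof}
\textbf{Unicast codes:} Fix a destination $t$, put $S_0=V\setminus\{t\}$,
and call the $e_p$ and $h_q$ \emph{generators}. Start from $c_p=e_p$, and
let every exchange bring in a generator of $U_v$. After at most $R$
applications of Lemma~\ref{lem:grow} we have chosen $|P_v|$ generators at
each $v\neq t$, all of them independent. Thus $v$ has as many chosen $h_q$
as unchosen $e_p$. Let it copy the corresponding symbols $y(p)$
one--to--one to the corresponding $x(q)$, and let all other transmitted
symbols be zero. The source copies all of $\mathbf{w}$, because its $e_p$
are zero.

Suppose that $\mathbf{w}\neq0$ but $t$ receives zero. Take the last $i$
with $\mathbf{x}_i\neq0$; then $i<M$, as chosen generators are nonzero.
The vector $\mathbf{y}_{i+1}$ vanishes at $t$ and at all copied symbols,
so $\mathbf{y}_{i+1}=G_i\mathbf{x}_i$ is a dependence among chosen
generators. This contradiction shows that $t$ can decode.

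To count operations, observe that the generators form a block diagonal
matrix with one block per layer, of size at most $n\times2n$. Keep the
blocks row--reduced so that a maximal independent subfamily of
$(c_p)_{p\in P_{S_0}}$, the \emph{pivots}, consists of unit vectors. A
member of the family is redundant in $S_0$ exactly when it is not a pivot
or some non--pivot member is nonzero in its row. An exchange affects at
most two blocks, so the reduced form and the redundant members can be
updated in $O(n^2)$ operations.

For each $S$ reached by the recursion, \eqref{eq:dim} at the earlier
levels shows that the members outside $S$ are independent modulo $L(S)$.
Hence redundancy in $S$ is the same as redundancy in $S_0$, and a
generator lies in $L(S)$ exactly when it vanishes outside the rows of the
pivots in $S$. All the sets $T$ are formed before the first exchange. We
find them, along with a generator outside $L(S)$ for each node of
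$S\setminus T$, by scanning each row once, as soon as it is not the row of
a pivot in $S$. One application of the lemma thus costs $O(Mn^2)$ for the
scans and $O(n^2)$ for each of at most $Mm$ exchanges. The $g$ unicast
codes cost $O(gMmn^2R)$ in total.

\medskip\noindent\textbf{Common coefficients:} For the $l$th code, pick
$R$ symbols received by $t_l$ which determine $\mathbf{w}$. Let $H_l$ be
the nonsingular matrix taking $\mathbf{w}$ to them, and let
$u_l(q)\in\F^R$ be their response to a unit added to $x(q)$. We make the
codes agree on one symbol $q\in Q_v$ at a time, layer by layer, keeping
each $H_l$ nonsingular.

The earlier layers already agree, so $v$ receives $Y_v\mathbf{w}$ for a
common matrix $Y_v$. The later layers are untouched, so $u_l(q)$ still has
its initial value. Replacing the row $a^l=(a_{qp})_{p\in P_v}$ of the
$l$th code by a row $a$ adds $u_l(q)(a-a^l)Y_v$ to $H_l$. This multiplies
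$\det H_l$ by
\[
f_l(a)=1+(a-a^l)Y_vH_l^{-1}u_l(q),
\]
an affine function of $a$ which is not identically zero. Fix the entries
of $a$ one by one so that no $f_l$ becomes identically zero. Each $f_l$
excludes at most one value of each entry, so this is possible, and at the
end every $f_l(a)$ is nonzero. (A uniformly random $a$ also works, with
probability at least $1-g/|\F|$.)

Forward and backward sweeps through the layers give all $Y_v$, all
$u_l(q)$ and the initial $H_l^{-1}$ in $O(gMn^2R)$ operations. For each of
the at most $Mn$ symbols $q$, it takes $O(grR)$ operations to form the
$f_l$, fix $a$, and make the rank--one updates of the $H_l^{-1}$. The
total for this step is $O(gMn^2R)$.
\end{proof}

\subsection*{Number of network uses}

Suppose that $|\F|\leq g$. Put $k=\lceil\log_{|\F|}(g+1)\rceil$ and let
$\mathbb{K}$ be the extension of $\F$ of degree $k$. Then
$g<|\mathbb{K}|\leq g|\F|\leq g^2$, so $\mathbb{K}$ can be constructed by
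exhaustive search in time polynomial in $g$. Fix a basis of $\mathbb{K}$
over $\F$, and send the $k$ coordinates of each symbol in $k$ uses of the
network. The matrices $G_i$ have entries in $\F$ and so act on each
coordinate separately. These $k$ uses are therefore one use of the same
network over $\mathbb{K}$, and the cut capacities are unchanged because
rank is preserved by field extension.

Theorems~\ref{thm:main} and~\ref{thm:fast}, applied over $\mathbb{K}$ with
$R$ equal to the multicast capacity, deliver $kR$ symbols of $\F$ to every
destination. Hence over any finite field the capacity is achieved in
$\lceil\log_{|\F|}(g+1)\rceil\leq\lceil\log_2(g+1)\rceil$ uses of the
network, by a code constructed in deterministic polynomial time.

\end{document}
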